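\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Exact shape and stability of oscillatory fracture paths in thin sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the geometrical model of the oscillating crack left by a blunt tool in a thin brittle
sheet. The periodic path is a chain of arcs of an ordinary cycloid, and its amplitude and
wavelength are obtained in closed form for cylinders and for blades with rounded corners. Their
ratio depends only on the angle of the kinks. In an explicit range of parameters, we prove that
this path attracts all long and sharp initial cracks. The crack remembers its widest excursion, so
that the error after $n$ kinks decays only as $1/n$.
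\end{abstract}

\maketitle

Few curved crack paths can be calculated, even when the law of propagation is given. When a crack
oscillates with a large amplitude, which curve does it draw, and why does it always settle on the
same one? The question arises in quenched glass~\cite{YS} and in stretched rubber~\cite{Deegan}.
It takes a particularly simple form for a brittle film cut by a blunt tool~\cite{Roman03,GM}. Roman
\emph{et al.}~\cite{Roman03} found in that case a kinked periodic path whose amplitude and
wavelength are proportional to the width of the tool. They reproduced it by simulating a few rules
based on the convex hull of the crack.

These rules were later derived from plate and fracture mechanics, and integrated numerically for
several tools~\cite{ARR}. Further work has dealt with the onset of the
oscillations~\cite{Reis08,HSR}, with the comparison between brittle and ductile sheets~\cite{TM},
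and with spiral cracks, which wind around their own convex hull~\cite{Romero}; see
Ref.~\cite{review} for a review. Ghatak and Mahadevan~\cite{GM} described the path by arches of a
prolate cycloid. Their construction assumes that the crack tip rotates uniformly in the frame of
the tool, and it has been disputed~\cite{Comment}. To our knowledge, the periodic solution of the
geometrical rules has not been calculated, and neither its existence nor its stability has been
proved.

Here we obtain this solution exactly and prove that it attracts cracks that start far from it. Each
arc of the path turns out to be a skew involute~\cite{AM,Tab} of the preceding one. The problem is
thus related to two known facts of geometry. A cycloid is congruent to its skew
evolutes~\cite{Tab}. Moreover, the successive ordinary involutes of an arc that turns through a
right angle tend to a cycloid, as stated by Johann Bernoulli and proved by Euler~\cite{Euler,HW}.
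In the fracture problem the turning angle is not prescribed. It is set at each kink by the tool and
by the whole earlier crack, and most of our work goes into showing that it adjusts itself to the
right value.

\section*{Geometrical rules and cycloidal paths}

We work in the frame of the sheet. The tool advances along the $x$ axis and $t$ denotes its
position. Its section is a rectangle of width $w=2R$, centred on the axis, with corners rounded to
a radius $0<r\le R$. The cylinder corresponds to $r=R$ and the sharp blade to $r\to0$. The upper
and lower tangents to the front of the tool are the lines
\begin{equation}
x\sin a\pm y\cos a=t\sin a+k(a),\qquad k(a)=r+(R-r)|\cos a|,\qquad 0\le a\le\pi .
\label{eq:tool}
\end{equation}

From the crack tip $T$, we call \emph{upper ray} of inclination $u$ the half-line of direction
$(-\cos u,\sin u)$, and \emph{lower ray} of inclination $v$ that of direction $(-\cos v,-\sin v)$.
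Seen from $T$, the convex hull $S$ of the crack lies between two such rays $u$ and $v$, its
\emph{edges}. The tool lies between an upper ray $a$ and a lower ray $b$. Inclinations may be
negative. The angles by which the tool penetrates beyond the hull on the two sides are
$\alpha_+=a-u$ and $\alpha_-=b-v$. Writing $\alpha>0$ for the critical angle, we state the rules of
Ref.~\cite{Roman03} as follows.
\begin{enumerate}
\item The side with the larger penetration angle is \emph{active}. The tip is at rest while this
angle is below $\alpha$.
\item Otherwise the tip advances just enough to bring this angle back to $\alpha$. An advance at
fixed $t$ is called a \emph{burst}.
\item The direction of advance makes a fixed angle $\gamma$ with the prolongation of the active
edge, towards the active side. Its polar angle is $\gamma-u$ if the upper side is active, and
$v-\gamma$ if the lower side is.
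\end{enumerate}
If the propagation angle $\beta$ of Ref.~\cite{Roman03} is counted from the tangent to the tool,
then $\gamma=\pi-\alpha-\beta$. Until the last section we assume
\begin{equation}
\gamma>0,\qquad \gamma+\alpha\le\pi/2 ,
\label{eq:range}
\end{equation}
which means $\pi/2\le\beta<\pi-\alpha$. This includes the simulated case $\alpha=0.153$,
$\beta=\pi/2$. Counting $\beta=\pi/2$ from the edge of the hull would give $\gamma=\pi/2$, a case
covered in the last section.

\begin{theorem}
The rules admit the periodic path obtained by repeating the arc of cycloid
\begin{equation}
x=\frac c4(1-\cos2\theta),\qquad y=-\frac A2+\frac c4(2\theta-\sin2\theta),\qquad
0\le\theta\le\gamma,\qquad c=\frac{2A}{\gamma-\sin\gamma\cos\gamma},
\label{eq:cycloid}
\end{equation}
under the map $(x,y)\mapsto(x+\lambda/2,-y)$. The peak-to-peak amplitude and the wavelength are
\begin{equation}
A=2r\,\frac{\sin(\gamma/2)}{\sin(\gamma/2+\alpha)}+(w-2r)\,\frac{\sin\gamma}{\sin(\gamma+2\alpha)},
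\qquad
\lambda=\frac{2\sin^2\gamma}{\gamma-\sin\gamma\cos\gamma}\,A .
\label{eq:Alambda}
\end{equation}
Each kink deflects the crack by $\gamma$. It is followed by one burst, and then by quasi-static
propagation up to the next kink.
\end{theorem}

This curve differs from that of Ref.~\cite{GM}. It is not prolate, and its generating circle rolls
across the direction of cutting.

To state the stability result, set $\delta=\alpha/2$. We call a compact initial crack with tip
$(x_0,y_0)$ \emph{admissible} if it contains a point $Q$ and satisfies
\begin{equation}
|y_0|<R,\qquad u+v\le\gamma,\qquad (x_0-x_Q)\tan\delta\ge R+|y_Q| .
\label{eq:adm}
\end{equation}
In words, the tip is in the way of the tool, the hull is sharp, and the crack is long. Its shape is
otherwise arbitrary. The tool starts behind the tip, with both angles below $\alpha$. If both sides
reach the threshold together, either may be chosen to start; we exclude this coincidence only when
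$u+v=\gamma$. Any straight notch parallel to the axis, with $|y_0|<R$ and length at least
$w\cot\delta$, is admissible.

\begin{theorem}
For an admissible crack, the rules determine the motion for all $t$, and the tip never touches the
tool. The path has infinitely many kinks $K_n=(x_n,y_n)$, with $x_n\sim n\lambda/2$. After a
translation along $x$, and a reflection for every other $n$, the arc from $K_{n-1}$ to $K_n$ lies
within $O(1/n)$ of the arc (\ref{eq:cycloid}).

Let $M_\pm$ be the largest value of $\pm y$ on the whole crack. It is reached no later than $K_4$,
it satisfies $M_\pm\ge A/2$, and along the kinks of the corresponding side
\begin{equation}
\lim_{n\to\infty}x_n\Big(\frac A2-|y_n|\Big)=\mu\Big(M_\pm-\frac A2\Big),\qquad
\mu=\frac{r\cos(\gamma/2)}{\sin(\gamma/2+\alpha)}+\frac{(w-2r)\cos\gamma}{\sin(\gamma+2\alpha)} .
\label{eq:memory}
\end{equation}
If $M_+=M_-=A/2$, the error is $O(2^{-n})$. Otherwise the rate $1/n$ is exact, and this is always
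the case for a straight notch parallel to the axis.
\end{theorem}

\section*{Construction of a single arc}

We first follow the crack from one kink to the next. By reflection we may take the upper side to be
active. The direction of propagation is then $\theta=\gamma-u$, and we use it as a parameter. Let
$S$ be the hull when the arc starts, at $\theta=\theta_0$. We assume that
$-\delta<\theta_0<\gamma+\delta$ and $u+v\le\gamma$ at that instant, so that $v\le\theta_0$.

These conditions hold for the first arc. Indeed, by (\ref{eq:adm}) the direction from the tip to
$Q$ is within less than $\delta$ of the backward axis, so $u,v>-\delta$ and $u<\gamma+\delta$. The
threshold is reached before the tool meets the tip, since $a+b$ would then equal
$\pi>\gamma+2\alpha$.

Let $U$ be the point where the upper ray from $T$ touches $S$, and write $T=U+\ell\,\mathbf d$ with
$\mathbf d=(\cos u,-\sin u)$. As $\theta$ increases, $U$ recedes along the boundary of $S$ by a
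length $d\sigma\ge0$. A straight side of $S$ gives a point mass in the measure $d\sigma$. The
displacement $dT$ has components $d\ell-d\sigma$ along $\mathbf d$ and $\ell\,d\theta$ across it.
By rule 3 they are equal to $\cos\gamma\,ds$ and $\sin\gamma\,ds$, where $s$ is the length of the
crack. The radius of curvature $\rho=ds/d\theta$ is therefore $\ell/\sin\gamma$, and
\begin{equation}
\sin\gamma\,d\rho=\cos\gamma\,\rho\,d\theta+d\sigma,\qquad
\rho(\theta)=\frac1{\sin\gamma}\int_{[\theta_0,\theta]}e^{(\theta-\psi)\cot\gamma}\,d\sigma(\psi).
\label{eq:rho}
\end{equation}
This defines the arc $T(\theta)=(x(\theta),y(\theta))$, a skew involute of $S$. We continue it up
to $\theta=\gamma+\delta$, whether or not the crack follows it that far. For $\theta>\theta_0$ the
function $\rho$ is positive, bounded and nondecreasing.

\begin{lemma}
When the tip is at $T(\theta)$, with $\theta>\theta_0$, the hull of the crack has edges
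$u=\gamma-\theta$ and $v=\theta$. The lower edge meets this hull only at the tip, and the whole new
arc lies on its boundary.
\end{lemma}

\pf For a point $Z$ of the crack, set
\[
\xi=(T-Z)\cdot(\sin\theta,-\cos\theta),\qquad
\eta=(T-Z)\cdot(\sin(\gamma-\theta),\cos(\gamma-\theta)).
\]
We need $\xi>0$ and $\eta\ge0$ for $Z\neq T$. If $Z\in S$, then $\eta\ge0$ by construction, and
$\xi(\theta_0)\ge0$ because $v\le\theta_0$ initially. Differentiation gives
$\sin\gamma\,\xi'=\cos\gamma\,\xi+\eta$. Since $\xi$ and $\eta$ cannot both vanish on an interval,
$\xi>0$ for $\theta>\theta_0$.

If $Z=T(\varphi)$ with $\varphi<\theta$, then $\xi>0$ because the arc is convex and turns by less
than $\pi$. Further, $\eta=\int_\varphi^\theta\rho(\psi)\sin(\gamma-\theta+\psi)\,d\psi$. Its
derivative in $\varphi$ can only change sign from positive to negative, so its minimum is at
$\varphi=\theta$ or at $\varphi=\theta_0$. It is nonnegative at both.

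The upper ray contains $U$ and the lower ray is tangent to the arc, so they are the edges. Finally,
each tangent to the arc leaves both $S$ and the arc on the same side. \eop

We next locate the kink. By Lemma 1, the two sides are critical when $a$ and $b$ take the values
\[
a^*=\gamma-\theta+\alpha,\qquad b^*=\theta+\alpha .
\]
Both are positive, and their sum $\gamma+2\alpha$ is less than $\pi$. By (\ref{eq:tool}), the point
from which the tool is seen between rays $a,b>0$, with $a+b<\pi$, has height
\[
Y(a,b)=\frac{k(a)\sin b-k(b)\sin a}{\sin(a+b)}\in(-R,R).
\]
Increasing $b$ at fixed $a$ slides this point up the upper tangent, towards the tool. Hence $Y$ is
strictly increasing in $b$ and, by symmetry, strictly decreasing in $a$. Both sides can be critical
together only at the height $F(\theta)=Y(a^*,b^*)$, which is
\begin{equation}
F(\theta)=r\,\frac{\sin(\theta-\gamma/2)}{\sin(\gamma/2+\alpha)}
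+(R-r)\,\frac{\sin(2\theta-\gamma)}{\sin(\gamma+2\alpha)} .
\label{eq:F}
\end{equation}
The last fraction must be replaced by $1$ if $b^*>\pi/2$, and by $-1$ if $a^*>\pi/2$. Note that
$F'>0$, $F(\gamma-\theta)=-F(\theta)$, $F(\gamma)=A/2$ and $F'(\gamma^-)=\mu$. We set
\[
g(\theta)=y(\theta)-F(\theta).
\]
The first arc starts with $a=a^*$ and $0<b<b^*$, so that $g(\theta_0)<0$. We shall see that the
later arcs start with $g(\theta_0)=0$ and $\rho(\theta_0^+)=0$.

\begin{lemma}
The derivative $g'$ changes sign at most once, from negative to positive. There is a unique
$\theta_1\in(\theta_0,\gamma+\delta)$ such that $g<0$ on $(\theta_0,\theta_1)$ and $g>0$ on
$(\theta_1,\gamma+\delta]$. Moreover $\theta_1>0$.
\end{lemma}

\pf We have $g'=\rho\sin\theta-F'$, which is negative for $\theta\le0$. For $\theta>0$, the two
terms of $F'/\sin\theta$ are proportional to
\[
\cos\frac\gamma2\,\cot\theta+\sin\frac\gamma2
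\qquad\text{and}\qquad
\cos\gamma\Big(\frac1{\sin\theta}-2\sin\theta\Big)+2\sin\gamma\cos\theta .
\]
The first is strictly decreasing. The second is positive and decreasing while $b^*<\pi/2$, and is
replaced by zero afterwards. Thus $g'/\sin\theta=\rho-F'/\sin\theta$ is strictly increasing, which
proves the first claim.

With either starting condition, $g<0$ just after $\theta_0$. At $\theta=\gamma+\delta$ the upper
edge has inclination $-\delta$ and does not pass below $Q$, so $y\ge y_Q+(x-x_Q)\tan\delta$. All
directions of propagation lie in $(-\pi/2,\pi/2)$, hence $x\ge x_0$. Then (\ref{eq:adm}) gives
$y\ge R>F$, and the lemma follows. \eop

\begin{lemma}
The crack follows the arc up to $\theta_1$ without touching the tool. It arrives there at a finite
$t$, with $\alpha_+=\alpha_-=\alpha$, and the lower side then becomes active.
\end{lemma}

\pf The line of inclination $a^*$ through the tip is an upper tangent to the tool when $t$ equals
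\begin{equation}
\tau(\theta)=x+\frac{y\cos a^*-k(a^*)}{\sin a^*} .
\label{eq:tau}
\end{equation}
We claim that the tip passes $T(\theta)$ at
$t(\theta)=\max_{\theta_0\le\psi\le\theta}\tau(\psi)$.

Suppose first that $t=\tau(\theta)$. As $y\le F$, the tip lies on this tangent at or beyond the
point where both sides are critical. Therefore $a=a^*$ and $b\le b^*$, with equality only if $g=0$.
For smaller $t$ both angles would be below threshold, so the tip cannot leave $T(\theta)$ earlier.

Consider now an interval on which $t(\theta)>\tau(\theta)$, starting at $\theta_s$. The tool is
fixed there. The tip starts on the tangent of inclination $a_s=\gamma-\theta_s+\alpha$, and its
distance to this line changes at the rate $\sin(a_s+\theta)$ per unit length of crack. Since
$\theta-\theta_s<\gamma+2\delta$, assumption (\ref{eq:range}) gives
\begin{equation}
0<a_s+\theta=\gamma+\alpha+\theta-\theta_s<\pi .
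\label{eq:escape}
\end{equation}
This line thus separates the tip from the tool. There is no contact, and $a<\pi$. If $D$ is the
length of the lower tangent from the tip to the tool, then
\[
\frac{d\alpha_-}{d\theta}=\frac{d(b-\theta)}{d\theta}=-1-\frac{\rho}{D}\sin\alpha_- .
\]
This is negative for $0\le\alpha_-\le\pi$, so $b<b^*$ throughout the interval. It follows that
$a>a^*$. Otherwise the tool would lie between the rays $a^*$ and $b^*$, which would give
$t\le\tau$. Hence $\alpha_+>\alpha>\alpha_-$, and the interval is a burst of the upper side. This
proves the claim.

The inequalities $a^*\le a<\pi$ and $b\le b^*$ imply $y\le F$, with equality only if $a=a^*$ and
$b=b^*$. For $b>0$ this is the monotonicity of $Y$. For $b\le0$ the whole tool is above the tip,
and $y\le-R$. Consequently $\theta_1$ is not inside a burst, and both sides are critical there.

The upper side cannot carry the tip beyond $\theta_1$. Whether the advance were quasi-static or a
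burst, we would again have $\alpha_+\ge\alpha\ge\alpha_-$, hence $g\le0$, contrary to Lemma 2. The
tip cannot stay at rest either, since the advancing tool increases both angles. The lower side must
therefore take over. \eop

At the kink $u+v=\gamma$, and after reflection the next arc starts in the direction
$\gamma-\theta_1\in(-\delta,\gamma)$. It starts with $g=0$, by the symmetry of $F$. It also starts
with $\rho=0$, because its active edge meets the hull only at the tip. All our assumptions are
recovered, and the construction can be repeated indefinitely.

We call arc $n$ the arc that ends at $K_n$, and describe it in the frame where its active side is
the upper one. Let $e_n\in(-\delta,\gamma)$ be the inclination of its active edge at $K_n$. For
$n\ge2$, along arc $n$,
\begin{equation}
\theta\ \text{runs from}\ e_{n-1}\ \text{to}\ \gamma-e_n,\qquad
y\ \text{runs from}\ -h_{n-1}\ \text{to}\ h_n,\qquad h_n=F(\gamma-e_n).
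\label{eq:ends}
\end{equation}
By Lemma 1, the point $U$ of arc $n+1$ first travels backwards along arc $n$. Thus
\begin{equation}
d\sigma=\rho_n(\gamma-\theta)\,d\theta\qquad\text{for}\quad e_n\le\theta<\gamma-e_{n-1},
\label{eq:unwind}
\end{equation}
where $\rho_n$ is the radius of curvature of arc $n$.

\section*{The periodic path}

Suppose that a path made of such arcs repeats after two kinks, by a translation along $x$. The
$e_n$ then alternate between two values $e$ and $e'$. Both arcs turn by $\Theta=\gamma-e-e'$. Let
$\psi$ be the angle turned since the last kink. Equations (\ref{eq:rho}) and (\ref{eq:unwind}) give
\[
\sin\gamma\,\rho_1'(\psi)-\cos\gamma\,\rho_1(\psi)=\rho_2(\Theta-\psi),\qquad\rho_1(0)=0,
\]
and the same with the indices exchanged. Eliminating $\rho_2$ yields $\rho_1''=-\rho_1$. Hence
$\rho_1=c\sin\psi$ and $\rho_2(\Theta-\psi)=c\sin(\gamma-\psi)$ for some $c>0$. Since $\rho_2$
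vanishes at $0$ and is positive afterwards, $\Theta=\gamma$. So $\rho_2=\rho_1$ and $e'=-e$. The
heights gained on the two arcs differ by $c\sin e\,\sin^2\gamma$, and periodicity requires $e=0$.
Integrating $dT=c\sin\theta\,(\cos\theta,\sin\theta)\,d\theta$ gives the shape (\ref{eq:cycloid}),
with
\[
A=\tfrac12c\,(\gamma-\sin\gamma\cos\gamma),\qquad\lambda=c\sin^2\gamma .
\]
So far we have used neither the tool nor the threshold. They enter only through (\ref{eq:ends}),
which gives $A=2F(\gamma)$, that is, Eq.~(\ref{eq:Alambda}).

\medskip
\noindent\emph{Proof of Theorem 1.} Take two or more arcs of the chain, ending at the kink
$(0,-A/2)$, and place the tool so that both sides are critical. The last arc is concave and starts
horizontally from $(-\lambda/2,A/2)$. All earlier points have $x\le-\lambda/2$ and $|y|\le A/2$.
The last arc is therefore on the boundary of the hull, and $u=\gamma$, $v=0$. Equation
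(\ref{eq:rho}) with $d\sigma=c\sin(\gamma-\theta)\,d\theta$ gives $\rho=c\sin\theta$ on
$[0,\gamma)$. By the choice of $A$ and $c$ we have $g(0)=g(\gamma)=0$. The first claim of Lemma 2,
which does not use the point $Q$, shows that $\theta_1=\gamma$. By Lemma 3 the crack adds exactly
one arc to the chain, and so on.

It remains to count the bursts. On the cycloid, (\ref{eq:tau}) gives
\[
N\equiv\tau'\sin^2a^*=c\sin(\gamma+\alpha)\sin\theta\sin a^*+y-(R-r)-r\cos a^*,\qquad
N'=(c\sin a^*-r)\sin a^* .
\]
As $\sin a^*$ decreases along the arc, $N'$ can only change sign from positive to negative. Now
$N(0)<0$, and $N(\gamma)\ge0$ because $\tau$ is largest at the end of the arc. Hence $\tau$ first
decreases and then increases. Since $\tau(\gamma)-\tau(0)=\lambda/2>0$, there is exactly one burst.
It runs from the kink to the angle $\theta_b\in(0,\gamma)$ at which $\tau(\theta_b)=\tau(0)$. \eop

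\section*{Convergence to the periodic path}

We prove Theorem 2 in three steps. The first two concern the kinks and the third the shape of the
arcs. Constants $C$ may depend on the initial crack, but not on $n$.

\emph{The overshoots stop.} For $n\ge2$, let $M_n$ be the greatest height of the crack that precedes
arc $n$, in the frame of that arc. At $\theta=\gamma$ the upper edge is horizontal, so
$g(\gamma)=M_n-A/2$. By Lemma 2,
\begin{equation}
\operatorname{sign}e_n=\operatorname{sign}\,(M_n-A/2).
\label{eq:sign}
\end{equation}
If $M_n<A/2$, then $e_n<0$ and $h_n>A/2$. In every case, therefore, $M_{n+2}\ge A/2$. Thus
$e_n\ge0$ and $h_n\le A/2$ for $n\ge4$. For $n\ge5$ the directions of arc $n$ lie in $[0,\gamma]$,
so this arc rises monotonically and stays in $|y|\le A/2$. The extremes $M_\pm$ are then reached on
the part $P$ of the crack that ends at $K_4$, and they are at least $A/2$.

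\emph{The kinks converge.} Let $n\ge5$, and consider arc $n+1$ at $\theta=\gamma-e_{n-1}$. By
(\ref{eq:unwind}) its upper edge passes through $K_{n-1}$, at some distance $\ell_n$ behind the
tip. Hence
\begin{equation}
y=h_{n-1}-\ell_n\sin e_{n-1},\qquad g=-\ell_n\sin e_{n-1}\le0 .
\label{eq:return}
\end{equation}
Lemma 2 gives $e_{n+1}\le e_{n-1}$, and so $h_{n+1}\ge h_{n-1}$. The height $h_{n-1}+h_n$ gained on
arc $n$ is thus at least $h_4+h_5>0$, and
\begin{equation}
x_n-x_{n-1}\ge(h_4+h_5)\cot\gamma>0 .
\label{eq:advance}
\end{equation}
At a kink the tip is at a bounded distance from the tool. Therefore $t\to\infty$ along the kinks,
and the motion is defined for all $t$.

If $e_n>0$, the upper edge at $K_n$ touches the crack at a point higher than $K_n$. No point of
arcs $5,\dots,n$ is that high, by the monotonicity just proved. The point of contact is thus in
$P$, and
\begin{equation}
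h_n+x_n\tan e_n=\max_{(x,y)\in P}\,(y+x\tan e_n).
\label{eq:pivot}
\end{equation}
By (\ref{eq:sign}) this also holds if $e_n=0$. Since $P$ is bounded and $x_n$ grows at least
linearly, $e_n=O(1/n)$. Then $h_n\to A/2$, and (\ref{eq:pivot}) gives $x_ne_n\to M_\pm-A/2$. As
$A/2-h_n=\mu e_n+O(e_n^2)$, we obtain (\ref{eq:memory}).

\emph{The shape converges.} For $n\ge5$, extend $\rho_n$ by zero to $[0,\gamma]$. By (\ref{eq:rho})
and (\ref{eq:unwind}),
\begin{equation}
\rho_{n+1}=B\rho_n+f_n,\qquad
(B\rho)(\theta)=\frac1{\sin\gamma}\int_{\gamma-\theta}^{\gamma}
e^{(\theta+\varphi-\gamma)\cot\gamma}\rho(\varphi)\,d\varphi ,
\label{eq:B}
\end{equation}
where $f_n$ vanishes outside $[\gamma-e_{n-1},\gamma]$. We also have
\begin{equation}
\int_0^\gamma\rho_n\sin\theta\,d\theta=h_{n-1}+h_n=A-O(e_{n-1}+e_n).
\label{eq:rise}
\end{equation}
Since $\rho_n$ is nondecreasing on its support, at least half of its integral comes from the upper
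half of that interval. There $\sin\theta$ is bounded below, so the $L^1$ norms $\|\rho_n\|_1$ are
bounded. The kernel of $B$ is bounded. Hence $B\rho_n$ is uniformly bounded, and so is
$\ell_n=\sin\gamma\,(B\rho_n)(\gamma-e_{n-1})$. By (\ref{eq:return}), the part of arc $n+1$ beyond
$\theta=\gamma-e_{n-1}$ has length at most
\[
\frac{A/2-h_{n-1}+\ell_n\sin e_{n-1}}{\sin(\gamma-e_{n-1})}\le Ce_{n-1}.
\]
Together these bounds give $\|f_n\|_1\le Ce_{n-1}$.

The kernel of $B$ is also symmetric, so $B$ is compact and self-adjoint on $L^2(0,\gamma)$. An
eigenfunction with eigenvalue $\nu\ne0$ satisfies
\[
\nu\,[\sin\gamma\,\rho'(\theta)-\cos\gamma\,\rho(\theta)]=\rho(\gamma-\theta),\qquad\rho(0)=0 .
\]
Using this equation twice gives $\rho''=-\kappa^2\rho$, where
$\nu^{-2}=\cos^2\gamma+\kappa^2\sin^2\gamma$. Evaluating it at $\theta=\gamma$ then gives
\[
\kappa\gamma\cot(\kappa\gamma)=\gamma\cot\gamma .
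\]
If $\kappa$ is zero or imaginary, the left side is at least $1$ and there is no solution. The
function $z\cot z$ is strictly decreasing on $(0,\pi)$, so the only root with $0<\kappa\gamma<\pi$
is $\kappa=1$. It corresponds to the eigenfunction $\sin\theta$, with $\nu=1$. All other roots have
$\kappa>\pi/\gamma$, and hence $|\nu|<\gamma/(\pi\sin\gamma)\le1/2$.

Let $\Pi$ be the orthogonal projection that removes the component along $\sin\theta$. It is bounded
on $L^1$ and commutes with $B$. As $B$ maps $L^1$ boundedly into $L^2$, we have
$\|B^j\Pi f\|_1\le C2^{-j}\|f\|_1$. Iterating (\ref{eq:B}) gives
\[
\|\Pi\rho_n\|_1\le C\Big(2^{-n}+\sum_{j=5}^{n-1}2^{j-n}e_{j-1}\Big)=O(1/n).
\]
The component along $\sin\theta$ is given by (\ref{eq:rise}), and its coefficient is
$c-O(e_{n-1}+e_n)$. Therefore $\|\rho_n-c\sin\theta\|_1=O(1/n)$. Integration yields the uniform
convergence of the arcs at this rate, and $x_n\sim n\lambda/2$.

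If $M_+=M_-=A/2$, then $e_n=0$ for $n\ge4$ by (\ref{eq:sign}), and the error is $O(2^{-n})$.
Otherwise (\ref{eq:memory}) shows that the rate $1/n$ cannot be improved. For a straight notch
parallel to the axis, the first arc starts at $\theta_0=\gamma$. It ends at a height
$F(\theta_1)>A/2$, so one of $M_\pm$ exceeds $A/2$. This completes the proof of Theorem 2. \eop

\section*{Wider range of angles and predictions}

When (\ref{eq:range}) fails, inequality (\ref{eq:escape}) no longer keeps the tip away from the
tool during a burst. For the standard experiment, a direct estimate can take its place.

\begin{theorem}
Let the tool be a cylinder, with $\alpha\le1/5$ and $\pi/2-\alpha<\gamma\le\pi/2$. Then the path
(\ref{eq:cycloid})--(\ref{eq:Alambda}) is still a solution, and the conclusions of Theorem 2 hold
for every sufficiently long straight notch on the axis.
\end{theorem}

\pf For a cylinder, and leaving aside the count of bursts, the weaker condition $\gamma\le\pi/2$
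suffices everywhere except in three places. These are the bound $x\ge x_0$ in Lemma 2, inequality
(\ref{eq:escape}), and inequality (\ref{eq:advance}). We now take $\delta\le\alpha/2$ small, and a
notch of length at least $3R+R\cot\delta$. Below, $o(1)$ tends to zero with $\delta$, uniformly in
$n$.

The abscissa $x$ can decrease only where $\theta>\gamma$, which by (\ref{eq:sign}) happens only on
the first three arcs. On such a portion $0\le y<R$ as long as $g\le0$, so $x$ decreases by at most
$R\tan\delta$. The far end of the notch thus stays at least $R\cot\delta$ behind the tip, and Lemma
2 holds for each arc in turn.

The kinks have heights at most $F(\gamma+\delta)=A/2+O(\delta)$. After a kink with $e_n<0$, the tip
keeps moving outwards only for $e_n\le\theta\le0$. Meanwhile $U$ stays on the portion
$\theta\ge\gamma$ of arc $n$, whose length is $O(R)$, so $\rho=O(R)$. It follows that
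$M_n\le A/2+O(\delta)$ for all $n$. If $e_n>0$, then $g'/\sin\theta$ is nonnegative just after
$\theta_1=\gamma-e_n$, and it grows at least at the rate $R\cos(\gamma/2)$. Hence
$M_n-A/2=g(\gamma)$ is at least a fixed positive multiple of $Re_n^3$. We conclude that $e_n=o(1)$
for all $n\ge1$.

Every arc therefore has length at least $A/2-o(1)$. It turns by at most $\pi/2+o(1)$, and its
radius of curvature is nondecreasing. Equation (\ref{eq:rho}) then gives
$\rho_n(\theta)\ge A\theta/\pi-o(1)$ for $n\ge2$. Also $A\ge2R\tan(\pi/4-\alpha/2)>1.63R$. Between
the directions $\alpha+\delta$ and $\pi/2-\alpha-\delta$, the abscissa thus increases by at least
\[
\frac A\pi\int_{1/5}^{\pi/2-1/5}\theta\cos\theta\,d\theta-o(1)>0.26R ,
\]
since the integral exceeds $0.52$. This replaces (\ref{eq:advance}).

Inequality (\ref{eq:escape}) still holds for every burst with $\theta_s\ge\alpha+\delta$, and in
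particular on the first arc. For $\theta_s<\alpha+\delta$ it holds up to
$\theta=\pi/2-\alpha-\delta$. Such a burst starts with $|a_s-\pi/2|\le\alpha+\delta$ and $|y|\le R$,
so that
\[
x-t=\frac{R-y\cos a_s}{\sin a_s}\ge R\tan\Big(\frac\pi4-\frac{\alpha+\delta}2\Big)>0.81R .
\]
If it lasts until $\theta=\pi/2-\alpha-\delta$, then from there on $x-t>1.07R-o(1)$. The tip is
ahead of the whole tool, so there is no contact and $a<\pi$, as Lemma 3 requires. The same estimate
applies to the periodic path, for which $e_n=0$. \eop

The formulas are especially simple for a cylinder with $\gamma=\pi/2-\alpha$. Equations
(\ref{eq:Alambda}), (\ref{eq:memory}) and (\ref{eq:tau}) reduce to
\[
A=\frac{w\cos\alpha}{1+\sin\alpha},\qquad
\frac\lambda A=\frac{4\cos^2\alpha}{\pi-2\alpha-\sin2\alpha},\qquad
\mu=\frac w2,\qquad
c\,\theta_b=A+w\tan\frac{\theta_b}2 .
\]
For $\alpha=0.153$ they give $A\simeq0.858\,w$, $\lambda\simeq1.32\,w$ and $\theta_b\simeq1.07$.
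The fraction of the crack length that is cut in bursts is
$(1-\cos\theta_b)/(1-\cos\gamma)\simeq0.62$. For $\gamma=\pi/2$, each arc is half an arch of the
cycloid, with $A=w/(\cos\alpha+\sin\alpha)$ and $\lambda=4A/\pi$. In both cases $A\to w$ and
$\lambda\to4w/\pi$ as $\alpha\to0$.

The expression for $\lambda/A$ in (\ref{eq:Alambda}) can be tested on a cut edge with no adjustable
parameter, because $\gamma$ is the deflection at a kink. We derived it without using the threshold.
It therefore holds for any periodic path with two kinks per period built from these arcs, whatever
triggers the kinks. Our results do rely on a constant propagation angle, so they leave out the
anisotropy of real films. They also say nothing about the transition to straight cuts for thin
tools~\cite{Reis08,HSR}, where the geometrical rules cease to apply.

In summary, the oscillatory path of the geometrical model is a chain of cycloidal arcs, with
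explicit prefactors in the linear laws for amplitude and wavelength. In the range
(\ref{eq:range}), every admissible crack converges to it, which excludes period doubling and
irregular motion for such cracks. The approach is slow because, at each kink, the convex hull still
rests on the widest excursion of the early crack. Equation (\ref{eq:memory}) turns this memory into
a prediction that could be checked by cutting a deliberately wide initial notch.

\end{document}
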